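# Randomized sequential design for calibration is nearly Bayes optimal for every Gaussian process emulator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sequential designs for calibrating an expensive simulation model usually look one run ahead, because the design that is best for the whole budget is too hard to compute. This article shows that a rule with no lookahead comes close to that design. The rule draws parameters with probability proportional to the current uncertainty. For every Gaussian process emulator with $d$ outputs, every bounded likelihood, and every bounded pointwise loss, it attains $1+\varepsilon$ times the risk of the best adaptive $n$-run design, plus $\delta$. It uses $n\cdot\mathrm{poly}(d,1/\varepsilon,\log(1/\delta))$ runs in $O(\varepsilon^{-2}\log^2(1/\delta))$ batches. These bounds involve neither the kernel nor the number of parameters. For Gaussian errors we prove a sharper bound, and a lower bound that matches it up to logarithmic factors. The one-step integrated variance criterion has no such guarantee.

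*Keywords:* Acquisition, Batch design, Bayes risk, Gaussian process, Hypercontractivity

## 1 Introduction

Bayesian calibration infers the parameters of a simulation model from field data. When runs are expensive, the model is replaced by a Gaussian process (GP) emulator, and the quality of the inference depends on where the runs are placed. The useful runs lie near the bulk of the posterior, whose location is unknown at the start. Runs are therefore chosen sequentially.

Sürer et al. (2024) cast this as a decision problem. They emulate the vector of simulation outputs and measure a design by the integrated variance of the unnormalized posterior density. Their expected integrated variance (EIVAR) criterion selects the run that lowers this quantity most in one step. The real target is the risk left when the budget is spent, and minimizing it is a dynamic program over all future outputs. Two questions follow. Can a computable design approach the value of that program? How many of its runs can be made in parallel?

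This article answers both questions for every GP emulator with a fixed covariance. The design draws each parameter at random, with probability proportional to the current local risk. For the variance loss this is the `rand_maxvar` heuristic of Järvenpää et al. (2019), so the contribution here is the guarantee and not the rule. Write $L=\log(1/\delta)$. For the variance loss, Theorem 5.2 shows that $O(\varepsilon^{-2}L^2)$ batches of size $O(\varepsilon^{-3}ndL)$ give

$$
\text{expected risk}\;\le\;(1+\varepsilon)\times(\text{risk of the best adaptive $n$-run design})+\delta .
$$

The same holds for any bounded pointwise loss, with batches larger by a factor of order $d/\varepsilon$. No smoothness, identifiability, or Gaussian error model is assumed. The competing design may even replace its runs by $nd$ arbitrary linear measurements of the simulation model, such as derivatives or integrals.

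Earlier theory for these designs concerns convergence. Bect et al. (2019) prove consistency for a class of stepwise uncertainty reduction rules, and Lartaud et al. (2024) obtain almost sure convergence in inverse problems. Helin et al. (2023) bound posterior-weighted errors for designs drawn from a fixed distribution. Li (2026) gives budget-dependent error bounds for a sequential design based on a smooth GP for the log posterior. Roberts et al. (2026) review the area. As far as we know, none of these results compares a design with the optimal sequential one.

Such comparisons exist in two other settings. For a linear target, the predictive variance does not depend on the outputs and design reduces to column selection. Variance-proportional sampling is then nearly optimal (Deshpande et al., 2006; Chen et al., 2025; Epperly, 2026), and our theorems can be read as nonlinear counterparts of those results. In calibration the competitor can use its observations to locate the posterior, and controlling this adaptivity is the main difficulty. For a finite set of hypotheses, there are rules that are optimal up to a factor logarithmic in the size of the set (Dasgupta, 2004; Price and Zhou, 2023). That factor is unbounded for a GP.

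Section 2 sets up the problem and the design. Section 3 limits what an adaptive competitor can learn from weakly correlated measurements. Section 4 treats one run per stage, and Section 5 treats batches and general losses. Section 6 specializes to Gaussian errors, proves the lower bound, and compares the design with EIVAR.

## 2 Review and Overview

### 2.1 Simulation Structure and Notation

A deterministic simulation model $\eta$ maps a parameter $\theta$ in a measurable space $\Theta$ to an output in $\mathbb R^d$. The field data $y$ are fixed. The unnormalized posterior is proportional to $p(\theta)F(\theta,\eta(\theta))$, where $p$ is the prior density and the measurable function $F$ is the likelihood, scaled to lie in $[0,1]$. For errors with law $N(0,\Sigma)$,

$$
F(\theta,x)=\exp\{-\tfrac12(y-x)^\top\Sigma^{-1}(y-x)\}. \tag{1}
$$

Let $\ell(\theta,x,a)\in[0,1]$ be a measurable loss for taking action $a$ at $\theta$ when the output is $x$. Actions range over a countable set; for numerical predictions the rationals suffice. The *local risk* of a normal predictive law is

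$$
\rho_\theta(\mu,S)=\inf_a\mathbb E\,\ell(\theta,X,a),\qquad X\sim N(\mu,S).
$$

Additional information cannot increase the expected local risk. Local risks are integrated against a probability measure $\lambda$ on $\Theta$.

The main example is the *variance loss* $\ell=(F(\theta,x)-a)^2$, for which $\rho_\theta(\mu,S)=\operatorname{Var}F(\theta,X)$. Taking $\lambda(d\theta)\propto p(\theta)^2d\theta$, or its version on a finite reference set, gives the objective of Sürer et al. (2024) up to a constant factor. Absolute error gives the mean absolute deviation that they report. Misclassification losses cover excursion sets and history matching.

### 2.2 Gaussian Process Model and the Optimal Design

We represent the emulator as

$$
\eta_i(\theta)=\mu_{0,i}(\theta)+\xi(\phi_i(\theta)),\qquad i=1,\dots,d.
$$

Here $\xi$ is the centered Gaussian process on a separable Hilbert space $\mathcal H$ with $\mathbb E\,\xi(h)\xi(h')=\langle h,h'\rangle$, and $\mu_0$ and the features $\phi_i:\Theta\to\mathcal H$ are measurable. This covers every mean-square continuous GP on a separable metric space, with arbitrary dependence between outputs. An initial design is included by conditioning on it. Expectations are taken under this model with $y$ fixed, as in the definition of EIVAR.

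For a finite-dimensional subspace $\mathcal U\subset\mathcal H$ with projection $P_{\mathcal U}$, the kriging covariance $S(\theta|\mathcal U)$ is defined by

$$
c^\top S(\theta|\mathcal U)\,c=\operatorname{dist}\Big(\sum_i c_i\phi_i(\theta),\,\mathcal U\Big)^2,\qquad c\in\mathbb R^d.
$$

An *$m$-measurement strategy* observes $\xi(h_1),\dots,\xi(h_m)$. Each direction $h_j$ is a measurable function of the earlier values and of an independent random seed. Conditioning on one measurement at a time gives the following standard fact. Given the seed and the first $j$ values, $\eta(\theta)$ is normal with covariance $S(\theta|\mathcal U_j)$, where $\mathcal U_j=\operatorname{span}(h_1,\dots,h_j)$.

The risk of a strategy is the expected integral against $\lambda$ of its final local risk. Let $R^*(m)$ be the infimum of this risk over all $m$-measurement strategies. A run consists of $d$ measurements, so **every adaptive $n$-run design has risk at least $R^*(nd)$**.

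### 2.3 Overview of the Randomized Design

Let $\mathcal D_t$ be the simulation data after $t$ stages, and let $\mathcal X_t$ be the span of the features of those runs. The predictive law of $\eta(\theta)$ is $N(\mu_t(\theta),S_t(\theta))$, with $S_t(\theta)=S(\theta|\mathcal X_t)$. Put

$$
v_t(\theta)=\rho_\theta(\mu_t(\theta),S_t(\theta)),\qquad V_t=\int v_t\,d\lambda,\qquad r_t=\mathbb E V_t .
$$

The sequence $r_t$ is nonincreasing.

> **Algorithm 1** (batch size $b$). For $t=0,1,\dots$:
> 1. Draw $b$ parameters independently from $\nu_t(d\theta)=v_t(\theta)\lambda(d\theta)/V_t$. If $V_t=0$, draw from $\lambda$.
> 2. Run the simulation model at these parameters.
> 3. Condition the emulator on the outputs.

For the variance loss and the likelihood (1), put $z=\Sigma^{-1/2}(y-\mu_t(\theta))$ and $\bar S=\Sigma^{-1/2}S_t(\theta)\Sigma^{-1/2}$. Lemma 3.1 of Sürer et al. (2024) can be written as

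$$
v_t(\theta)=\frac{\exp\{-z^\top(I+2\bar S)^{-1}z\}}{|I+2\bar S|^{1/2}}-\frac{\exp\{-z^\top(I+\bar S)^{-1}z\}}{|I+\bar S|}. \tag{2}
$$

On a finite reference set, a stage therefore needs one evaluation of (2) per point and no optimization.

From here on,

$$
0<\varepsilon\le\tfrac18,\qquad 0<\delta\le\tfrac14,\qquad L=\log(1/\delta).
$$

The theorems are trivial when $V_0\le\delta$, so we assume $V_0>\delta$.

## 3 Inference from Weak Measurements

This section fixes one parameter $\theta$ and drops it from $\rho$, $\ell$, and $F$. The current law of $X=\eta(\theta)$ is $N(\mu,S)$. The first lemma removes adaptivity: as long as a strategy keeps the predictive covariance above a fixed matrix $C$, it learns no more about $X$ than one fixed Gaussian observation would reveal.

**Lemma 3.1.** *Fix $0\preceq C\preceq S$, and let $Y\sim N(\mu,S-C)$ and $Z\sim N(0,C)$. Start any measurement strategy from the current state. Let $J$ be the index of the first measurement after which the predictive covariance of $X$ fails to be $\succeq C$, with $J=\infty$ if there is none. Let $\mathcal T$ be generated by the seed and the values of the measurements with index below $J$. Then the following hold for every $v\ge0$.*

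*(a) The expected final local risk is at least*
$$v-\mathbb E\,(v-\rho(Y,C))_+-v\,\mathbb P(J<\infty).$$

*(b) If $A\in\mathcal T$, $h\ge0$ is measurable, and $\bar h(x)=\mathbb E\,h(x+Z)$, then*
$$\mathbb E[1_Ah(X)]\ge v\,\mathbb P(A)-\mathbb E\,(v-\bar h(Y))_+ .$$

*Proof.* Predictive covariances depend only on the directions, and $h_j$ is known before the $j$th value is observed. The strategy can therefore be stopped just before measurement $J$. Given $\mathcal T$, the law of $X$ is then $N(\mu_{\mathcal T},S_{\mathcal T})$ with $S_{\mathcal T}\succeq C$.

Given $\mathcal T$, draw $Y\sim N(\mu_{\mathcal T},S_{\mathcal T}-C)$ and $Z\sim N(0,C)$ independently. The sum $Y+Z$ has the same joint law with $\mathcal T$ as $X$, so we may take $X=Y+Z$. By construction $Z$ is independent of $(Y,\mathcal T)$. Dividing characteristic functions shows that $Y\sim N(\mu,S-C)$.

For any event $A$ and any random variable $w\ge0$,
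$$1_Aw\ge v1_A-(v-w)_+. \tag{3}$$
Part (b) follows from (3) and $\mathbb E[1_Ah(X)]=\mathbb E[1_A\bar h(Y)]$.

For part (a), every action satisfies $\mathbb E[\ell(X,a)\,|\,\mathcal T]\ge\mathbb E[\rho(Y,C)\,|\,\mathcal T]$. On the event $A=\{J=\infty\}\in\mathcal T$, the information $\mathcal T$ is all that the strategy observes. Its expected final risk is thus at least $\mathbb E[1_A\rho(Y,C)]$, and (3) applies again. ∎

The second lemma shows that an observation explaining a small fraction $\tau$ of the covariance barely lowers the local risk, even when that risk comes from a rare event. We set

$$
\tau=\frac{\varepsilon^2}{L}\quad\text{for the variance loss},\qquad \tau=\frac{\varepsilon^3}{25\,dL}\quad\text{for a general loss}. \tag{4}
$$

**Lemma 3.2.** *Let $X=Y+Z$, where $Y\sim N(\mu,\tau S)$ and $Z\sim N(0,(1-\tau)S)$ are independent. Let $v=\rho(\mu,S)$ and $w=\rho(Y,(1-\tau)S)$. Then*
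$$\mathbb E\,(v-w)_+\le2\varepsilon v+\delta/2. \tag{5}$$
*For the variance loss, $k=\mathbb E[(F(X)-\mathbb EF(X))^2\,|\,Y]$ also satisfies*
$$\mathbb E\,(v-k)_+\le\varepsilon(v+\delta). \tag{6}$$

*Proof.* Write $X=\mu+S^{1/2}x$ and $Y=\mu+\sqrt\tau S^{1/2}u$. Here $x$ and $u$ are standard normal vectors, and the law of $x$ given $u$ is $P_u=N(\sqrt\tau u,(1-\tau)I)$.

Consider first the variance loss, and let $g=F(X)-\mathbb EF(X)$. The hypercontractive inequality of Nelson (1973) states that
$$\|\mathbb E[h(x)\,|\,u]\|_2\le\|h(x)\|_{1+\tau}$$
for every function $h$. Since $g^2\le1$, it gives $\|k\|_2\le v^{1/(1+\tau)}\le v^{1-\tau}$. Also $\mathbb Ek=v$, so
$$\operatorname{Var}k\le\varphi(v):=v^{2-2\tau}-v^2.$$
For $v\ge\delta$ we have $\varphi(v)\le(e^{2\varepsilon^2}-1)v^2\le4\varepsilon^2v^2$. The function $\varphi$ increases on $[0,1/4]$, because $v^{2\tau}\le16^{-\tau}\le1-\tau$ there. Hence $\varphi(v)\le4\varepsilon^2\delta^2$ for $v<\delta$. Now (6) follows from $\mathbb E(v-k)_+=\frac12\mathbb E|k-v|$.

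Next, $w=k-\mathbb E[g|u]^2$. Conditioning on $u$ multiplies the Hermite component of degree $j$ by $\tau^{j/2}$, and $g$ has mean zero. Thus $\mathbb E\big[\mathbb E[g|u]^2\big]\le\tau v\le\varepsilon v$, and (5) follows from (6).

Consider now a general loss, and let $Q=N(0,I)$. Then
$$
\log\frac{dQ}{dP_u}(x)\le\frac{\tau|x|^2-2\sqrt\tau\langle x,u\rangle+\tau|u|^2}{2(1-\tau)}. \tag{7}
$$
Fix $u$ with $|u|^2\le d/\varepsilon$. We use the Chernoff bounds
$$Q(|x|^2\ge s)\le2^{d/2}e^{-s/4},\qquad Q(-\langle x,u\rangle> s|u|)\le e^{-s^2/2}.$$
They show that, outside a set of $Q$-probability at most $2\delta^2\le\delta/2$, both $|x|^2\le10dL$ and $-\langle x,u\rangle\le2|u|\sqrt L$ hold. There the right side of (7) is at most
$$10\tau dL+4\sqrt{\tau dL/\varepsilon}+\tau d/\varepsilon\le\varepsilon.$$
So the expected loss of any action under $Q$ is at most $e^\varepsilon$ times its expected loss under $P_u$, plus $\delta/2$. This gives $w\ge(1-\varepsilon)v-\delta/2$. The remaining values of $u$ have probability at most $\varepsilon$, and for them $(v-w)_+\le v$. ∎

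Together, the lemmas say that a competitor can lower the risk at $\theta$ appreciably only by explaining a fraction $\tau$ of the variance of some linear function of $\eta(\theta)$.

## 4 Sequential Design for Integrated Variance

This section takes $b=1$ and the variance loss, so that Algorithm 1 has no tuning constants. Write $f(\theta)=F(\theta,\eta(\theta))$. Let $\tilde\xi$ be an independent copy of $\xi$, and let $f^\gamma$ be obtained from $f$ by replacing $\xi$ with
$$\xi^\gamma=\sqrt{1-\gamma}\,\xi+\sqrt\gamma\,\tilde\xi.$$
Define the sensitivity $s(\gamma)=\mathbb E\int(f-f^\gamma)^2d\lambda$. By the Hermite expansion and dominated convergence, $s(\gamma)\to0$ as $\gamma\to0$ for every $F$. Section 6.1 gives an explicit bound for Gaussian errors.

**Theorem 4.1.** *Choose $\gamma\in(0,1)$ with $s(\gamma)\le\varepsilon^2\delta$. For every $m\ge1$, Algorithm 1 with $b=1$ satisfies*
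$$
\mathbb EV_N\le\frac{R^*(m)+\delta}{1-6\varepsilon}
\qquad\text{whenever}\qquad
N\ge\Big\lceil\frac{36\,mL\log(1/\gamma)}{\varepsilon^3}\Big\rceil\Big\lceil\log_2\frac{V_0}{\delta}\Big\rceil .
$$

The proof rests on the symmetry of correlation. If the competitor's measurements explain part of the output at a sampled parameter, then the run at that parameter explains part of those measurements. This can happen only a limited number of times. The count uses a log-determinant potential of the kind familiar from Srinivas et al. (2010).

*Proof.* Fix an $m$-measurement strategy with risk $R$, and apply it to $\xi^\gamma$, which has the same law as $\xi$. It then predicts $f^\gamma$ with risk $R$. Hence it predicts $f$ with risk at most
$$(1+\varepsilon)R+(1+1/\varepsilon)s(\gamma)\le(1+\varepsilon)R+2\varepsilon\delta.$$

Regard $(\xi,\tilde\xi)$ as one process on $\mathcal H\oplus\mathcal H$. The competitor measures directions $(\sqrt{1-\gamma}\,h_j,\sqrt\gamma\,h_j)$. Let $\mathcal U_j$ be the span of the first $j$ of them, and let $\mathcal U=\mathcal U_m$. The subspaces $\mathcal X_t$ lie in $\mathcal H\oplus0$. Define
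$$
J_t(\theta)=\min\{j:\ S(\theta|\mathcal X_t+\mathcal U_j)\not\succeq(1-\tau)S_t(\theta)\},\qquad I_t=1\{J_t(\theta_{t+1})<\infty\},
$$
where $\theta_{t+1}\sim\nu_t$ is the next run and $\min\emptyset=\infty$.

*Step 1: a bound on the number of stages with $I_t=1$.* Let $u_1,\dots,u_k$ be an orthonormal basis of $\mathcal U$, so that $k\le m$. Let $G_t$ be the Gram matrix of the vectors $(I-P_{\mathcal X_t})u_i$. Then $G_0=I$, and $G_t$ is nonincreasing. Also $G_t\succeq\gamma I$, since the second components of the $u_i$ are orthogonal to $\mathcal X_t$.

Suppose $I_t=1$. Then there is a unit vector $e\in\mathcal X_{t+1}$, orthogonal to $\mathcal X_t$, whose projection on $(I-P_{\mathcal X_t})\mathcal U$ has squared norm greater than $\tau$. With $c_i=\langle u_i,e\rangle$, this squared norm equals $c^\top G_t^{-1}c$, and $G_{t+1}\preceq G_t-cc^\top$. Thus $\det G_{t+1}\le(1-\tau)\det G_t$. It follows that, almost surely,
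$$
\sum_tI_t\le B:=\frac{m\log(1/\gamma)}{\tau}. \tag{8}
$$

*Step 2: $I_t=1$ is likely while the competitor is ahead.* Condition on $\mathcal D_t$. Let $R_t(\theta)$ be the expected variance of $f(\theta)$ after the competitor's data are added to $\mathcal D_t$, and let $R_t=\int R_t(\theta)\,d\lambda$. Then $\mathbb ER_t\le(1+\varepsilon)R+2\varepsilon\delta$.

Apply Lemma 3.1(a) with $C=(1-\tau)S_t(\theta)$, followed by (5). This gives
$$R_t(\theta)\ge(1-2\varepsilon)v_t(\theta)-\delta/2-v_t(\theta)\,\mathbb P(J_t(\theta)<\infty\,|\,\mathcal D_t).$$
Integrating, and writing $p_t=\mathbb P(I_t=1\,|\,\mathcal D_t)$, we obtain
$$
V_tp_t\ge(1-2\varepsilon)V_t-R_t-\delta/2. \tag{9}
$$

*Step 3: weighting by the realized error.* Let $M_t=\mathbb E[f|\mathcal D_t]$ and $e_t=\|f-M_t\|^2$, with the norm of $L^2(\lambda)$. For fixed parameters $\theta$ and $\theta'$, consider the event
$$A(\theta,\theta')=\{J_t(\theta')<\infty,\ J_t(\theta')\le J_t(\theta)\}.$$
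It is determined by the seed and the measurements with index below $J_t(\theta)$, because these fix all directions up to index $J_t(\theta)$. Lemma 3.1(b) and (6) therefore give
$$
\mathbb E\big[(f(\theta)-M_t(\theta))^21_{A(\theta,\theta')}\,\big|\,\mathcal D_t\big]\ge v_t(\theta)\,\mathbb P(A(\theta,\theta')\,|\,\mathcal D_t)-\varepsilon(v_t(\theta)+\delta).
$$

Integrate over $\theta\sim\lambda$ and $\theta'\sim\nu_t$. The left side is at most $\mathbb E[e_tI_t|\mathcal D_t]$. The first term on the right becomes $V_t$ times the probability of $A(\theta,\theta')$ for two independent draws from $\nu_t$. That probability is at least $p_t/2$ by symmetry, since
$$1_{A(\theta,\theta')}+1_{A(\theta',\theta)}\ge1\{J_t(\theta')<\infty\}.$$
Hence $\mathbb E[e_tI_t|\mathcal D_t]\ge V_tp_t/2-\varepsilon(V_t+\delta)$. Combining this with (9) and $\varepsilon\le1/8$ yields
$$
\mathbb E[e_tI_t]\ge\tfrac12\{(1-4\varepsilon)r_t-(1+\varepsilon)R-\delta\}. \tag{10}
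$$

*Step 4: halving the risk.* Suppose that $r_N>(R+\delta)/(1-6\varepsilon)$. Since $(1+\varepsilon)(1-6\varepsilon)\le1-5\varepsilon$, the right side of (10) is at least $\varepsilon r_t/2$ for every $t<N$.

For $t\ge s$ we have $\sqrt{e_t}\le\sqrt{e_s}+\|M_t-M_s\|$. Doob's $L^2$ inequality gives $\mathbb E\max_{s\le t\le N}\|M_t-M_s\|^2\le4r_s$, so $\mathbb E\max_{s\le t\le N}e_t\le9r_s$. Let $K=\lceil36B/\varepsilon\rceil$. By (8), whenever $s+K\le N$,
$$
\tfrac12\varepsilon K\,r_{s+K}\le\sum_{t=s}^{s+K-1}\mathbb E[e_tI_t]\le9B\,r_s .
$$
The risk thus halves every $K$ stages, which gives $r_N\le\delta$. This is a contradiction. Taking the infimum over strategies completes the proof. ∎

The algorithm does not depend on $m$, $\varepsilon$, $\delta$, or $\gamma$. One sequence of runs therefore competes with the optimal design for every budget at once.

## 5 Batch-Sequential Design for General Losses

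This section allows parallel runs and arbitrary bounded losses, and it removes the sensitivity parameter $\gamma$. The determinant count is replaced by a leave-one-out inequality that does not involve the scale of the kernel. The passage from such an inequality to a statement about a fresh sample is a standard exchangeability argument, used in active learning by Kane et al. (2017).

**Lemma 5.1.** *Let $\mathcal X$ and $\mathcal U$ be fixed finite-dimensional subspaces with $\dim\mathcal U\le m$. Let $\theta_0,\dots,\theta_b$ be independent draws from any distribution, and let $\mathcal X'$ be spanned by $\mathcal X$ and the features of $\theta_1,\dots,\theta_b$. Then*
$$
\mathbb P\big\{S(\theta_0|\mathcal X+\mathcal U)\not\succeq(1-\tau)S(\theta_0|\mathcal X')\big\}\le\frac{2m}{\tau(b+1)} .
$$

*Proof.* After projecting all vectors on $\mathcal X^\perp$, we may assume $\mathcal X=0$. Let $\mathcal X_{-i}$ be spanned by the features of all the points except $\theta_i$. Call $i$ *exceptional* if $S(\theta_i|\mathcal U)\not\succeq(1-\tau)S(\theta_i|\mathcal X_{-i})$. By exchangeability, it suffices to show that the number $k$ of exceptional indices never exceeds $2m/\tau$.

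For each exceptional $i$, choose $h_i$ in the span of the features of $\theta_i$ such that
$$\operatorname{dist}(h_i,\mathcal X_{-i})=1,\qquad\operatorname{dist}(h_i,\mathcal U)^2<1-\tau.$$
Each $h_i$ is at distance at least one from the span of the others. The $h_i$ therefore form a basis of a $k$-dimensional space $\mathcal E$, and the dual basis of $\mathcal E$ satisfies $\|h_i^*\|\le1$. Hence
$$
k-m\le\operatorname{tr}\{P_{\mathcal E}(I-P_{\mathcal U})P_{\mathcal E}\}=\sum_i\langle(I-P_{\mathcal U})h_i,h_i^*\rangle\le k\sqrt{1-\tau}\le k(1-\tau/2).
$$
This gives $k\le2m/\tau$. ∎

**Theorem 5.2.** *Consider any emulator as in Section 2.2, any loss with values in $[0,1]$, and any $m\ge1$. Run Algorithm 1 with batch size*
$$
b\ge\frac{2mL}{\varepsilon^3}\quad\text{for the variance loss},\qquad b\ge\frac{50\,mdL}{\varepsilon^4}\quad\text{for a general loss}.
$$
*Then*
$$
\mathbb EV_T\le\frac{R^*(m)+\delta}{1-4\varepsilon}\qquad\text{whenever}\qquad T\ge\frac{10L}{\varepsilon^2}\log\frac{3V_0}{\delta}.
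$$

A single batch need not lower the expected risk by much, since it may only reveal where the risk lies. The proof shows that the local risks must nevertheless move, and it converts this movement into the decrease of a concave potential.

*Proof.* In both cases $b\ge2m/(\tau\varepsilon)$, with $\tau$ as in (4). Fix an $m$-measurement strategy with risk $R$, applied to $\xi$, and let $\mathcal U$ be the span of its directions. Let $R_t(\theta)$ be the conditional expectation, given $\mathcal D_t$, of the local risk after the competitor's data are added to $\mathcal D_t$. Then $\mathbb E\int R_t(\theta)\,d\lambda\le R$.

*Step 1: the local risks move.* Fix $\theta$. Condition on $\mathcal D_t$ and on the locations of the next batch, but not on its outputs. Abbreviate $v=v_t(\theta)$, $v'=v_{t+1}(\theta)$, and $S'=S_{t+1}(\theta)$. Under this conditioning $S'$ is fixed, and
$$v'=\rho_\theta(Y',S'),\qquad Y'=\mu_{t+1}(\theta)\sim N(\mu_t(\theta),S_t(\theta)-S').$$
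Set $C=(1-\tau)S'$, and add to $Y'$ an independent $N(0,\tau S')$ vector. The sum $Y$ has law $N(\mu_t(\theta),S_t(\theta)-C)$, as Lemma 3.1 requires.

Apply (5) conditionally on $Y'$, and use $\mathbb Ev'\le v$. This gives
$$
\mathbb E(v-\rho_\theta(Y,C))_+\le\mathbb E(v-v')_++\mathbb E(v'-\rho_\theta(Y,C))_+\le\mathbb E(v-v')_++2\varepsilon v+\delta/2 .
$$
Predictive covariances decrease as measurements are added, so Lemma 3.1(a) yields
$$
R_t(\theta)\ge(1-2\varepsilon)v-\delta/2-\mathbb E(v-v')_+-v\,\mathbb P\big\{S(\theta|\mathcal X_t+\mathcal U)\not\succeq(1-\tau)S_{t+1}(\theta)\big\}.
$$

Now integrate over $\theta\sim\lambda$ and average over the batch locations. In the last term, the factor $v$ turns $\lambda$ into $V_t\nu_t$, so $\theta$ becomes one more draw from the distribution of the batch. Given $\mathcal D_t$, these $b+1$ draws are independent of $\mathcal U$. By Lemma 5.1 the last term is at most $\varepsilon V_t$. Taking expectations gives
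$$
\Delta_t:=\mathbb E\int(v_t-v_{t+1})_+\,d\lambda\ge(1-3\varepsilon)r_t-R-\delta/2. \tag{11}
$$

*Step 2: a potential decreases.* For $v\in[0,1]$ define
$$
\psi(v)=\int_0^v\log\frac{2}{\delta(s+\delta)}\,ds,\qquad\Psi_t=\mathbb E\int\psi(v_t)\,d\lambda .
$$
Then $L\le\psi'\le5L/2$, so $Lr_t\le\Psi_t\le5Lr_t/2$. Since $\psi''(s)=-1/(s+\delta)$, Taylor's theorem gives
$$
\psi(v')\le\psi(v)+\psi'(v)(v'-v)-\frac{(v-v')_+^2}{2(v+\delta)}\qquad\text{for all }v,v'\in[0,1].
$$
With $v=v_t(\theta)$ and $v'=v_{t+1}(\theta)$, the linear term has nonpositive expectation. The Cauchy–Schwarz inequality then gives
$$
\Psi_t-\Psi_{t+1}\ge\frac12\,\mathbb E\int\frac{(v_t-v_{t+1})_+^2}{v_t+\delta}\,d\lambda\ge\frac{\Delta_t^2}{2(r_t+\delta)}. \tag{12}
$$

Suppose that $r_T>(R+\delta)/(1-4\varepsilon)$. For every $t<T$ we then have $r_t>\delta$, and $\Delta_t\ge\varepsilon r_t$ by (11). So (12) gives
$$\Psi_t-\Psi_{t+1}\ge\frac{\varepsilon^2r_t}{4}\ge\frac{\varepsilon^2}{10L}\Psi_t.$$
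Hence $r_T\le\frac52V_0\exp\{-\varepsilon^2T/(10L)\}\le\delta$, a contradiction. Taking the infimum over strategies completes the proof. ∎

Taking $m=nd$ and rescaling $\varepsilon$ gives the bound stated in Section 1. The theorem has three further consequences.

- **Parallelism.** The number of batches does not depend on $m$. The diversity within a batch comes from random sampling, with no need to impute outputs.
- **Rates.** Suppose that $R^*(m)=O(m^{-\beta})$ for a given emulator and loss. Taking $\delta=m^{-\beta}$ gives risk $O((N/\log^3N)^{-\beta})$ with $N$ runs in total. The design thus matches the optimal polynomial rate up to logarithms, whether or not that rate is known in closed form for the kernel.
- **Mixing with other rules.** Runs chosen by EIVAR or any other rule can be inserted between batches. They cannot increase $r_t$ or $\Psi_t$, so the guarantee still holds.

## 6 Results for Gaussian Errors

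Throughout this section the loss is the variance loss and $F$ has the form (1).

### 6.1 Explicit Bounds

Suppose that $\Sigma^{-1/2}S_0(\theta)\Sigma^{-1/2}\preceq\kappa I$ for all $\theta$, so that $\kappa$ is a signal-to-noise ratio. Put
$$
W=\mathbb E\int f^2d\lambda,\qquad D=\int(y-\mu_0)^\top(\Sigma+S_0)^{-1}(y-\mu_0)\,d\lambda .
$$
The Mahalanobis distance $D$ is of order $d$ when $y$ is a typical prediction of the initial emulator. We measure accuracy relative to $W$, taking $\delta=\delta_0W$ with $\delta_0\le1/4$.

**Corollary 6.1.** *With this choice, $L\le\frac d2\log(1+2\kappa)+D+\log(1/\delta_0)$. Algorithm 1 with $b=1$ attains $\mathbb EV_N\le(R^*(m)+\delta_0W)/(1-6\varepsilon)$ after*
$$
N=O\Big(\frac{mL}{\varepsilon^3}\,\log\Big(2+\frac{\kappa L}{\varepsilon\delta_0}\Big)\log\frac1{\delta_0}\Big)
$$
*runs, where the implied constant is absolute.*

*Proof.* The first term of (2) at $t=0$ equals $\mathbb Ef(\theta)^2$. It is at least $(1+2\kappa)^{-d/2}\exp\{-z^\top(I+\bar S)^{-1}z\}$, and Jensen's inequality gives the bound on $L$.

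Write $f(\theta)=G(x)$ with $x$ standard normal. The Hermite expansion and the inequality $1-(1-\gamma)^{j/2}\le j\gamma$ give
$$\mathbb E(f(\theta)-f^\gamma(\theta))^2\le2\gamma\,\mathbb E|\nabla G|^2.$$
By (1), $|\nabla G|^2\le\kappa G^2\log(1/G^2)$. The function $-x\log x$ is concave, so
$$s(\gamma)\le2\gamma\kappa W\log(1/W)\le2\gamma\kappa WL.$$
Apply Theorem 4.1 with $\gamma=\min\{1/2,\ \varepsilon^2\delta_0/(2\kappa L)\}$, noting that $V_0\le W$. ∎

When $D=O(d)$ and $\varepsilon$ is fixed, about $nd^2$ runs therefore match the best $n$-run design, up to factors logarithmic in $d$, $\kappa$, and $1/\delta_0$.

### 6.2 The Normalized Posterior

The guarantees extend to the normalized posterior. Let $\lambda$ be the prior, and replace $\Sigma$ by $2\Sigma$ in (1) and (2), so that $f^2$ is proportional to the likelihood. The posterior density relative to the prior is $q=f^2/Z$, where $Z=\int f^2d\lambda$. Conditioning on $y$ reweights the law of $\eta$ by $Z/W$.

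We score an estimated density $\hat q$ by
$$H=1-\Big(\int\sqrt{q\hat q}\,d\lambda\Big)^2.$$
This lies between the squared Hellinger distance $1-\int\sqrt{q\hat q}\,d\lambda$ and twice that distance. Let $H^*(n)$ be the infimum of $\mathbb E[H|y]$ over all adaptive $n$-run designs and all estimators.

**Corollary 6.2.** *Take $m=(n+\lceil1/\varepsilon\rceil)d$ and $\delta=\delta_0W$ in Theorem 4.1 or Theorem 5.2. After the stated number of stages, the estimate $\hat q\propto M_t^2$ satisfies*
$$
\mathbb E[H|y]\le\frac{(1+\varepsilon)H^*(n)+\delta_0}{1-6\varepsilon}.
$$

*Proof.* For any density $\hat q$, the quantity $ZH$ is the squared distance in $L^2(\lambda)$ from $f$ to the line spanned by $\sqrt{\hat q}$. For $\hat q\propto M_t^2$ this gives $W\,\mathbb E[H|y]=\mathbb E[ZH]\le\mathbb EV_t$. It remains to show that $R^*(m)\le(1+\varepsilon)WH^*(n)$.

Take any $n$-run design with estimate $\hat q$. Make $k=\lceil1/\varepsilon\rceil$ further runs at independent draws from $\hat q\,d\lambda$, and let $c$ be the average of $f/\sqrt{\hat q}$ over them. Given $\eta$ and $\hat q$, the mean of $c$ is $c_0=\int f\sqrt{\hat q}\,d\lambda$. Its variance is at most $(Z-c_0^2)/k=ZH/k$. Therefore
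$$\mathbb E\|f-c\sqrt{\hat q}\|^2=\mathbb E\big[ZH+(c-c_0)^2\big]\le(1+\varepsilon)\,\mathbb E[ZH],$$
as required. ∎

### 6.3 A Matching Lower Bound

The factor $mL$ in Corollary 6.1 cannot be improved by more than logarithmic terms.

**Proposition 6.3.** *There is an absolute constant $c>0$ with the following properties.*

*(a) Let $K$ be large and let $s$ be an integer with $18\log K\le s\le K$. There is a problem with $d=\kappa=1$, $m=K+s$, $\delta=V_0/4$, and $s/3\le L\le s$, in which $R^*(m)\le2V_0/K$. Every design with at most $c\,mL/\log^2m$ runs has risk at least $V_0/2$.*

*(b) For every large $d$ there is a problem with $\kappa=1$ and $D=d/2$, in which $n=2d$ runs attain risk at most $2V_0/d^2$. Every design that stays in the support of the prior and uses at most $c\,nd^2/\log^2d$ runs has risk at least $V_0/2$.*

*Proof.* (a) Let $\lambda$ be uniform on the pairs $(j,i)$ with $1\le j\le K$ and $1\le i\le s$, and call $j$ the group of the pair. Take $\Sigma=1$, $y=\sqrt s$, and
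$$
\eta(j,i)=a\,g_j+\sqrt{1-a^2}\,w_{ji},\qquad a^2=\frac{18\log K}{s},
$$
where all $g_j$ and $w_{ji}$ are independent standard normal variables. By (2), $W=3^{-1/2}e^{-s/3}$, and every parameter has local risk $V_0=W-\frac12e^{-s/2}\ge W/2$. The bounds on $L$ follow.

The competitor measures all the $g_j$. It then runs the $s$ parameters in the group with the largest value and predicts zero elsewhere. Its expected loss at $(j,i)$ is $W$ times the probability that group $j$ is missed, computed under the law reweighted by $f(j,i)^2/W$. Under that law $g_j$ is normal with mean $2ay/3$ and variance at most one, and the other groups are unaffected. A union bound shows that the probability is at most $Ke^{-a^2s/9}=1/K$. Thus $R^*(m)\le W/K\le2V_0/K$.

Now consider any $N$-run design. Take $\varepsilon=1/8$, so that $\tau\ge1/(64s)$. If a parameter has not been run and its group has received $k$ runs, its predictive variance is at least $1-ka^4$. At most $Na^4/\tau$ groups receive more than $\tau/a^4$ runs. The fraction of parameters with final predictive variance below $1-\tau$ is therefore at most
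$$
\frac N{Ks}+\frac{Na^4}{\tau K}=O\Big(\frac{N\log^2K}{Ks}\Big).
$$
For small enough $c$ this is at most $1/8$. Lemma 3.1(a) with $C=1-\tau$, together with (5), bounds the risk from below by $V_0(1-\frac14-\frac18-\frac18)=V_0/2$.

(b) Take $s=d$ and $K=d^2$ in (a). Append $d-1$ zero entries to the outputs and to $y$, and set $\Sigma=I$. Add $d$ parameters of prior probability zero whose outputs together list $g_1,\dots,g_K$. The competitor of part (a) now needs $2d$ runs. The lower bound for designs that avoid the added parameters is unchanged. ∎

Part (a) applies to all designs and concerns the benchmark $R^*(m)$. Part (b) concerns the benchmark of $n$ ordinary runs. It shows that the factor $d^2$ is unavoidable, up to logarithms, for rules that run only parameters allowed by the prior.

### 6.4 Comparison with EIVAR

The guarantee does not hold for the one-step minimizer of the same objective. Take the uniform prior on $[0,1]$, with $d=1$, $y=0$, and $\Sigma=\sigma^2$ for small $\sigma$. On $[0,0.9)$ let
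$$\eta(\theta)=g_1\cos(\pi\theta/0.9)+g_2\sin(\pi\theta/0.9).$$
Split $[0.9,1]$ into $K$ equal intervals, and let $\eta$ be constant on each. The variables $g_1$ and $g_2$ and the $K$ constants are independent and standard normal. By (2), every parameter has local risk $V_0\ge\sigma/2$. Two runs in $[0,0.9)$ leave risk $V_0/10$.

Suppose that one observed output has correlation $\cos\alpha$ with $\eta(\theta)$. A Gaussian integral bounds the expected decrease of the local risk at $\theta$ by
$$
\mathbb E\big[\mathbb E[f(\theta)\,|\,\text{output}]^2\big]=\frac{\sigma^2}{\sqrt{(1+\sigma^2)^2-\cos^4\alpha}}\le\frac{\sigma^2}{\sqrt{\sigma^2+\sin^2\alpha}} .
$$
Averaging over $\alpha$, the first run in $[0,0.9)$ gains $O(\sigma^2\log(1/\sigma))$. A run in a new short interval gains $V_0/(10K)$.

Choose $K=\lfloor c/(\sigma\log(1/\sigma))\rfloor$ with $c$ small. EIVAR then spends its first $K$ runs on the short intervals, after which its risk is still $0.9V_0$. In contrast, Corollary 6.1 with $m=2$, $\delta=V_0/10$, and $\varepsilon=1/30$ shows that Algorithm 1 reaches expected risk $V_0/4$ in $O(\log^2(1/\sigma))$ runs.

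## 7 Conclusion

For any GP emulator and any bounded pointwise loss, sampling in proportion to the local risk matches the Bayes-optimal sequential design. The extra cost is polynomial in the number of outputs and in the logarithm of the accuracy, and the runs can be grouped into polylogarithmically many batches. Within these factors, neither planning ahead, nor full sequentiality, nor derivative information improves on random draws. For the integrated variance objective with Gaussian errors, the rule has a closed form and its extra cost is determined up to logarithms.

The results have limits. They are Bayesian statements for a deterministic simulation model, a fixed covariance, and exact sampling from $\nu_t$. They do not cover hyperparameters refitted during the design, stochastic simulation models, or deep GPs. The constants and logarithmic factors have not been optimized, and Proposition 6.3 does not show that the run count of Theorem 5.2 is sharp.
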